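\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\sheaf}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Maximal subalgebras of affine domains}
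\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maubach and Stampfli asked for a classification of the maximal subalgebras of an affine domain over an algebraically closed field $\kk$. They found one for curves and for $\kk[t,t^{-1},y]$, and left the case of $\kk[x,y]$ open. We give a classification in every dimension and characteristic, in terms of valuations at infinity. For all affine surfaces we make it numerical: it depends on the intersection matrix and the cycles of the curve at infinity. For $\kk[x,y]$ in characteristic zero we obtain a parametrization by series whose exponents satisfy one explicit inequality. We also determine which maximal subalgebras are Noetherian, and show that from dimension three onwards the answer depends on whether $\kk$ is countable.
\end{abstract}

\section{Introduction}

\subsection{Summary}

Let $A$ be a maximal proper subalgebra of a finitely generated domain $R$ over an algebraically closed field $\kk$. If $R$ is a finite $A$-module, then $A$ is obtained by gluing two points of $\spec R$ or by collapsing a tangent vector \cite[Section 2]{ms}. Otherwise $A$ is called \emph{extending}. The guiding problem of Maubach and Stampfli \cite[Section 1]{ms} is to classify the extending maximal subalgebras of a given $R$.

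They solved it for $\dim R=1$ and for $R=\kk[t,t^{-1},y]$. For $\kk[x,y]$ they described the subalgebras that contain a coordinate, and showed by examples that there are others. To our knowledge no further case has been settled. Our results are the following.

\begin{enumerate}
\item For arbitrary $R$ we identify the valuations that define extending maximal subalgebras. When the residue field is $\kk$, they are characterized by a condition on \emph{affine} partial completions. The residue field is always $\kk$ if $\kk$ is uncountable or $\dim R\le 2$.
\item For every affine surface, singular or not, we turn this condition into a numerical one on the curve at infinity.
\item We list all extending maximal subalgebras of $\kk[x,y]$: by infinitely near points in any characteristic, and by series in characteristic zero.
\item We find the Noetherian extending maximal subalgebras of any $R$ and the rational ranks that occur for polynomial rings. We also decide when transcendental residue fields occur.
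\end{enumerate}

In dimension at least three our answer is a criterion on valuations. We do not give a list of series there.

\subsection{The Results in More Detail}

\begin{notation}
The field $\kk$ is algebraically closed, of any characteristic unless stated otherwise. We fix a finitely generated $\kk$-domain $R$ and put $X:=\spec R$.
\end{notation}

\paragraph{Semidegrees and First Examples:}
A \emph{semidegree} on $R$ is a map $\delta:R\to\rr\cup\{-\infty\}$ with $\delta(0)=-\infty$, $\delta(\kk^*)=0$ and
\[
\delta(fg)=\delta(f)+\delta(g),\qquad \delta(f+g)\le\max\{\delta(f),\delta(g)\}.
\]
The term is from \cite{mondal-completions}, where integer-valued semidegrees are characterized by their graded rings being domains. The set $\ppp_\delta:=\delta^{-1}(-\infty)$ is a prime ideal, and $-\delta$ extends to a real valuation of the function field of $X_\delta:=V(\ppp_\delta)$. We write $\kappa_\delta$ for its residue field, $\Gamma_\delta$ for its value group, and $r(\delta):=\dim_\qq\Gamma_\delta\otimes\qq$ for its rational rank. Put
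\[
R_\delta:=\{f\in R:\delta(f)\le0\}.
\]
We say that $\delta$ is \emph{at infinity} if $R_\delta\ne R$.

Every extending maximal subalgebra has the form $R_\delta$, and the difficulty is to decide which $\delta$ occur. For instance, the weighted degree with weights $(1,-\sqrt2)$ gives a maximal subalgebra of $\kk[x^{\pm1},y^{\pm1}]$. It does not give one of $\kk[x,y]$, where the weights $(1,-3/2)$ define a strictly larger proper subalgebra.

\paragraph{Arbitrary Dimension:}
Call $\delta$ \emph{full} if it is at infinity and every $f\notin\ppp_\delta$ has a \emph{reciprocal}, that is, an element $g\in R$ with $\delta(fg-1)<0$.

\begin{thm*}[Theorems \ref{dictionary} and \ref{partial}, Proposition \ref{residue}]
The map $\delta\mapsto R_\delta$ is a bijection from full semidegrees, up to positive scalars, onto extending maximal subalgebras. If $\kk$ is uncountable or $\dim X\le2$, then a semidegree $\delta$ at infinity is full if and only if
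\begin{enumerate}
\item $\kappa_\delta=\kk$, and
\item $\delta$ has a center on an affine variety $U$ containing $X_\delta$ as a dense open subset, and the values of $\delta$ on the Cartier divisors supported on $U\setminus X_\delta$ span $\Gamma_\delta\otimes\qq$.
\end{enumerate}
\end{thm*}

\begin{rem}
The link between minimal ring extensions and valuations of rank one goes back to Ferrand and Olivier \cite{fo}; see also \cite{manis,mauve,kz}. The first sentence of the theorem is essentially that link in our notation, and we include a short proof only for completeness. Our contribution is the determination of the full semidegrees.
\end{rem}

\paragraph{Surfaces:}
Let $\dim X=2$. The case $\ppp_\delta\neq0$ reduces to curves. If $\ppp_\delta=0$ and $\kappa_\delta=\kk$, take a smooth completion of a resolution of $X$ and blow up the successive centers $P_0,P_1,\ldots$ of $\delta$. Let $B_i$ be the curve at infinity at stage $i$, and let $B_i^\circ$ be the union of its components that miss $P_i$.

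\begin{thm*}[Theorem \ref{surface}]
Such a semidegree at infinity is full if and only if some $B_i^\circ$ supports a divisor of positive self-intersection and, in the case $r(\delta)=2$, the node $P_i$ lies on a cycle of the dual graph of $B_i$ for large $i$.
\end{thm*}

\paragraph{The Affine Plane:}
Consider finite or infinite series
\begin{equation}\label{series}
\phi=\sum_{j=1}^{N}a_jx^{q_j},\qquad 0\le N\le\infty,\quad a_j\in\kk^*,\quad q_j\in\qq,\quad 1\ge q_1>q_2>\cdots .
\end{equation}
Put $q_0:=1$, and $q_{N+1}:=-\infty$ if $N$ is finite. Let $m_j$ be the least common denominator of $q_0,\ldots,q_j$, and define
\[
\sigma(\phi):=\sum_{j=0}^{N}\frac{q_j-q_{j+1}}{m_j}.
\]

\begin{thm*}[Theorem \ref{plane-series}]
In characteristic zero, up to exchanging $x$ and $y$, the extending maximal subalgebras of $\kk[x,y]$ are exactly the rings $\{f:\deg_xf(x,\phi)\le0\}$, where $\sigma(\phi)>1$ and $\phi$ is not a branch of an irreducible curve with only one place at infinity.
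\end{thm*}

\begin{rem}\label{sign-credit}
One step in the plane is to decide whether $\delta$ takes a negative value, and this step is known. The number $1-\sigma(\phi)$ is the skewness of Favre and Jonsson \cite{fj}. Xie \cite{xie} proved that a valuation at infinity is positive on some non-constant polynomial exactly when its skewness is negative. For divisorial valuations see also Mondal \cite{mondal-sign} and Galindo and Monserrat \cite{gm}. We prove directly the versions we use. As the example above shows, the sign condition alone does not give maximality.
\end{rem}

\paragraph{Ranks and Residue Fields:}
For $\kk[x_1,\ldots,x_n]$ with $n\geq 2$, the rational ranks of full semidegrees are exactly $1,\ldots,n-1$ (Theorem \ref{ranks}). A full semidegree with $\kappa_\delta\ne\kk$ exists on $R$ if and only if $\kk$ is countable and $\dim R\ge3$ (Theorem \ref{countable}).

\subsection{Organization}

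Section \ref{sec-dictionary} relates maximal subalgebras to semidegrees. Section \ref{sec-partial} contains the geometric criterion and the description of the Noetherian case. Surfaces are treated in Section \ref{sec-surfaces} and the plane in Section \ref{sec-plane}. Section \ref{sec-ranks} is about ranks and residue fields.

\section{Maximal Subalgebras from Semidegrees}\label{sec-dictionary}

In this section we restate the problem in terms of semidegrees. For a semidegree $\delta$, the graded ring
\[
\gr R:=\bigoplus_{d\in\rr}\{\delta\le d\}/\{\delta<d\}
\]
is a domain. We write $\ini(f)$ for the initial form of $f\notin\ppp_\delta$. Then $g$ is a reciprocal of $f$ exactly when $\ini(f)\ini(g)=1$, and in that case $\delta(g)=-\delta(f)$. We also put $S_\delta:=\delta(R\setminus\ppp_\delta)$. This semigroup generates $\Gamma_\delta$.

\begin{thm}\label{dictionary}
The extending maximal subalgebras of $R$ are the rings $R_\delta$ with $\delta$ full. The ring $R_\delta$ determines the full semidegree $\delta$ up to a positive factor.
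\end{thm}

\begin{proof}
Let $\delta$ be full and $b\in R\setminus R_\delta$. Choose a reciprocal $s$ of $b$ and put $e:=1-sb$. Both $\delta(s)$ and $\delta(e)$ are negative. For $g\in R$ we have
\[
g=g(e+sb)^N=\sum_{i=0}^N\binom Ni\,(ge^{N-i}s^i)\,b^i .
\]
For large $N$ every $ge^{N-i}s^i$ lies in $R_\delta$. Hence $R=R_\delta[b]$, and $R_\delta$ is maximal. It is integrally closed in $R$, so it is extending.

Conversely, let $A$ be an extending maximal subalgebra. Its integral closure in $R$ is not $R$, so it equals $A$. Pick $b\in R\setminus A$, so that $R=A[b]$. Since $b$ is not integral over $A$, there is a Krull valuation $w$ of the fraction field of $R$ with $w\ge0$ on $A$ and $\beta:=-w(b)>0$. Let $H$ be the smallest convex subgroup containing $\beta$, and let $\lambda:H\to\rr$ be the order-preserving homomorphism with $\lambda(\beta)=1$.

For each $f\in A[b]$ we have $w(f)\ge-N\beta$ for some $N$. So $w(f)$ either lies in $H$ or exceeds all of $H$. Set $\delta(f):=-\lambda(w(f))$ in the first case and $\delta(f):=-\infty$ in the second. This is a semidegree with $A\subseteq R_\delta$ and $\delta(b)=1$. By maximality $A=R_\delta$.

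We check that $\delta$ is full. If $\delta(f)>0$, then $R=A[f^2]$, so $f=a+f^2c$ with $a\in A$ and $c\in R$. Then $\delta(1-fc)=\delta(a)-\delta(f)<0$, and $c$ is a reciprocal of $f$. For an arbitrary $f\notin\ppp_\delta$, apply this to $fb^N$ with $N$ large.

Finally, for full $\delta$ we have
\[
\delta(f)\le\delta(g)\iff\{h:gh\in R_\delta\}\subseteq\{h:fh\in R_\delta\}.
\]
The forward implication is clear. If $\delta(f)>\delta(g)$, the inclusion fails at a reciprocal of $g$ when $g\notin\ppp_\delta$, and at any $h$ of large degree when $g\in\ppp_\delta$. So $R_\delta$ determines the ordering of degrees. Comparing powers of elements with powers of a fixed $b\notin R_\delta$ then determines $\delta/\delta(b)$.
\end{proof}

\begin{cor}\label{criterion}
A semidegree $\delta$ at infinity is full if and only if $S_\delta$ is a group and the residue map $R_\delta\to\kappa_\delta$ is onto.
\end{cor}

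\begin{proof}
Let $\delta$ be full. Clearly $S_\delta$ is a group. If $\delta(f/g)=0$ and $g'$ is a reciprocal of $g$, then $f/g$ has the same residue as $fg'\in R_\delta$.

Conversely, given $f\notin\ppp_\delta$, choose $g$ with $\delta(fg)=0$. Then choose $h\in R_\delta$ whose residue is inverse to that of $fg$. The element $gh$ is a reciprocal of $f$.
\end{proof}

\begin{prop}\label{residue}
Let $\delta$ be full. If $\kk$ is uncountable or $\dim X_\delta\le2$, then $\kappa_\delta=\kk$.
\end{prop}

\begin{proof}
By Corollary \ref{criterion}, $\kappa_\delta$ has countable dimension over $\kk$. If $s\in\kappa_\delta\setminus\kk$, the elements $1/(s-c)$ with $c\in\kk$ are linearly independent. So $\kk$ is countable whenever $\kappa_\delta\neq\kk$.

Now suppose $\dim X_\delta\le2$ and $\kappa_\delta\ne\kk$. Then $X_\delta$ is a surface and $-\delta$ is a divisorial valuation \cite{abhyankar}. Its center on a suitable normal projective model $Y$ is a curve $E$, with $\kappa_\delta=\kk(E)$. Since $R$ is finitely generated, its elements have poles along only finitely many curves of $Y$. Remove those other than $E$, and call the resulting open set $Y'$. By normality the elements of $R_\delta$ are regular on $Y'$. Their residues therefore lie in $\sheaf(E\cap Y')\ne\kk(E)$. This contradicts Corollary \ref{criterion}.
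\end{proof}

\section{Affine Partial Completions}\label{sec-partial}

Here we describe geometrically the full semidegrees with residue field $\kk$. Let $U$ be an affine variety birational to $X_\delta$. We say that $\delta$ \emph{has a center} on $U$ if $\delta\le0$ on $\sheaf(U)$. The center is then the point defined by $\{\delta<0\}$. For a Cartier divisor $D$ on $U$ with local equation $h$ at the center, put $\delta(D):=-\delta(h)$.

\begin{thm}\label{partial}
Let $\delta$ be a semidegree at infinity with $\kappa_\delta=\kk$, and let $r:=r(\delta)$. The following are equivalent.
\begin{enumerate}
\item $\delta$ is full.
\item $S_\delta$ contains a subgroup of rank $r$.
\item There is an affine variety $U$ containing $X_\delta$ as a dense open subset, on which $\delta$ has a center, and there are Cartier divisors $D_1,\ldots,D_r$ supported on $U\setminus X_\delta$ such that $\delta(D_1),\ldots,\delta(D_r)$ are linearly independent over $\qq$.
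\end{enumerate}
\end{thm}

\begin{proof}
Replacing $R$ by $R/\ppp_\delta$, we may assume $X_\delta=X$.

$(2)\Rightarrow(1)$. Let $\gamma\in S_\delta$. There is $m\ge1$ such that $-m\gamma$ lies in the given subgroup. Then $-\gamma=(m-1)\gamma+(-m\gamma)\in S_\delta$. So $S_\delta$ is a group, and Corollary \ref{criterion} applies.

$(3)\Rightarrow(2)$. Let $D$ be an integral combination of the $D_i$. As $U$ is affine, $\sheaf_U(D)$ has a global section $f$ generating it at the center. This rational function is regular on $X$, and $\delta(f)=\delta(D)$. Hence $S_\delta\supseteq\sum_i\zz\,\delta(D_i)$.

$(1)\Rightarrow(3)$. Choose $b_1,\ldots,b_r\in R$ whose degrees are positive and linearly independent over $\qq$. Let $s_i$ be a reciprocal of $b_i$ and put $e_i:=1-s_ib_i$. Let $g_1,\ldots,g_m$ generate $R$. For large $N$ the algebra
\[
A_0:=\kk[\,s_i,\ e_i,\ s_i^Ng_j,\ e_i^Ng_j\ :\ i\le r,\ j\le m\,]
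\]
is contained in $R_\delta$. So $\delta$ has a center on $U:=\spec A_0$, and all the $s_i$ and $e_i$ vanish there.

Fix $i$. We have $A_0[1/s_i]=R[1/s_i]$ and $A_0[1/e_i]=R[1/e_i]$, and $s_i,e_i$ generate the unit ideal of $R$. Hence $X$ maps isomorphically onto $U\setminus V(s_i,e_i)$. The open sets $X$ and $U_i:=\{e_i\ne1\}$ cover $U$. On $X\cap U_i$ the function $s_i$ is invertible, because $s_ib_i=1-e_i$. The equations $1$ on $X$ and $s_i$ on $U_i$ therefore define a Cartier divisor $D_i$ supported on $U\setminus X$. The center lies in $U_i$, so $\delta(D_i)=\delta(b_i)$.
\end{proof}

\begin{cor}\label{rank-one}
Let $\delta$ be at infinity with $\kappa_\delta=\kk$ and $r(\delta)=1$. The following are equivalent.
\begin{enumerate}
\item $\delta$ is full.
\item $S_\delta$ contains a negative number.
\item $\delta$ has a center on an affine variety containing $X_\delta$ as a dense open subset.
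\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{partial} gives $(1)\Rightarrow(3)$. A non-zero regular function vanishing at the center gives $(3)\Rightarrow(2)$. A subsemigroup of $\qq$ with elements of both signs contains a non-zero subgroup, so $(2)\Rightarrow(1)$.
\end{proof}

\begin{example}\label{curves}
Let $X_\delta$ be a curve. Up to scaling, $\delta$ is the order of pole at one of its places at infinity. If this place is the only one, no non-zero regular function vanishes there. If there is another, Riemann--Roch gives a non-zero regular function $f$ on the normalization that vanishes at the first place. For $c\neq0$ in the conductor and $N$ large, $cf^N$ is regular on $X_\delta$ and has negative degree. So $\delta$ is full if and only if $X_\delta$ has at least two places at infinity. This is the one-dimensional theorem of \cite{ms}.
\end{example}

Noetherian subalgebras of affine domains need not be finitely generated \cite{eakin}. Among extending maximal subalgebras, the Noetherian ones have a simple description.

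\begin{cor}\label{noetherian}
Let $\delta$ be full. Then $R_\delta$ is Noetherian if and only if $\ppp_\delta=0$ and $\Gamma_\delta$ is cyclic. If $\dim X\ge2$, the Noetherian $R_\delta$ with $\kappa_\delta=\kk$ are exactly the rings $\{f:f(\gamma)\in\kk[[t]]\}$, where $\gamma\in X(\kk((t)))\setminus X(\kk[[t]])$ lies on no proper subvariety of $X$.
\end{cor}

\begin{proof}
Put $A:=R_\delta$ and $\mmm:=\{\delta<0\}$. The ideal $\mmm$ of $A$ is maximal by Corollary \ref{criterion}. If $\ppp_\delta\ne0$, then $\ppp_\delta$ is a faithful $R$-module contained in $A$. It cannot be finitely generated over $A$, since $R$ is not integral over $A$.

Assume $\ppp_\delta=0$. Writing $f/g=fg'/gg'$ with $g'$ a reciprocal of $g$ shows that $A_\mmm$ is the valuation ring of $-\delta$. So $\Gamma_\delta$ is cyclic if $A$ is Noetherian.

Conversely, let $\Gamma_\delta$ be cyclic, and take $b,s,e$ as at the start of the proof of Theorem \ref{dictionary}. For $f\in\mmm$ and large $N$ we have $f^N=ef^N+s(bf^N)\in(s,e)A$. Thus $\mmm$ is the only prime containing $s$ and $e$. The rings $A[1/s]=R[1/s]$, $A[1/e]=R[1/e]$ and $A_\mmm$ are Noetherian. Given an ideal of $A$, choose finitely many of its elements that generate it in these three rings. They generate it at every prime, hence in $A$.

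If $\ppp_\delta=0$, $\kappa_\delta=\kk$ and $\Gamma_\delta$ is cyclic, the completed function field is $\kk((t))$, which gives $\gamma$. Conversely, given $\gamma$, put $\delta(f):=-\ord_tf(\gamma)$. Polynomials of degree at most $m$ in the generators of $R$ span a space of dimension at least $m^2/2$, and their poles along $\gamma$ have order $O(m)$. So some non-zero element of $R$ has negative degree, and Corollary \ref{rank-one} applies.
\end{proof}

\section{Surfaces}\label{sec-surfaces}

Let $\dim X=2$. By Proposition \ref{residue} and Example \ref{curves}, it remains to decide which semidegrees $\delta$ at infinity with $\ppp_\delta=0$ and $\kappa_\delta=\kk$ are full. We fix such a $\delta$ for the whole section.

Let $\bar X$ be the closure of $X$ in a projective space, for some closed embedding in an affine space. Choose a birational morphism $Y_0\to\bar X$ from a smooth projective surface such that the preimage $B_0$ of $\bar X\setminus X$ has simple normal crossings. The curve $B_0$ is the support of an effective nef and big divisor, so it is connected. The ring $\tilde R:=\sheaf(Y_0\setminus B_0)$ is the normalization of $R$. Fix $c\ne0$ with $c\tilde R\subseteq R$.

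The center of $\delta$ on $Y_0$ is a point $P_0\in B_0$. Inductively, let $Y_{i+1}$ be the blow-up of $Y_i$ at $P_i$. Let $B_{i+1}$ be the preimage of $B_i$, and $P_{i+1}$ the center of $\delta$ on $Y_{i+1}$. Let $B_i^\circ$ be the union of the components of $B_i$ not containing $P_i$. We call a curve \emph{indefinite} if it supports a divisor of positive self-intersection. If $B_i^\circ$ is indefinite, so is $B_j^\circ$ for all $j\geq i$.

We use Abhyankar's theorem that the union of the local rings $\sheaf_{Y_i,P_i}$ is the valuation ring of $-\delta$ \cite{abhyankar}.

\begin{lemma}\label{quadratic}
\begin{enumerate}
\item The strict transform of any curve on any $Y_j$ misses $P_i$ for large $i$. Hence, for large $i$, a given non-zero rational function is a unit at $P_i$ times a Laurent monomial in local equations of the components of $B_i$.
\item If $r(\delta)=2$, then $P_i$ is a node of $B_i$ for all large $i$.
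\item If $r(\delta)=1$, then $P_i$ is a smooth point of $B_i$ for infinitely many $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a local equation at $P_j$ of an irreducible curve $C$. Take $g$ vanishing at $P_j$ but not on $C$. For large $N$ we have $\delta(g^N/h)\le0$, so $g^N/h$ is regular at $P_i$ for large $i$. It has a pole along the strict transform of $C$, which therefore misses $P_i$. Applying this to the components of a principal divisor on $Y_0$ completes (1).

Suppose $P_i$ is a node, and let $u,w$ be local equations of the two branches. If $\delta(u)\ne\delta(w)$, then $P_{i+1}$ is a node with equations $(u,w/u)$ or $(u/w,w)$. If $\delta(u)=\delta(w)$, then $P_{i+1}$ is a smooth point of $B_{i+1}$. When $r(\delta)=1$, Euclid's algorithm leads to the second case, which gives (3). When $r(\delta)=2$, part (1) shows that some $P_i$ is a node with $\delta(u),\delta(w)$ linearly independent over $\qq$. From then on only the first case occurs.
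\end{proof}

Thus for $r(\delta)=2$ the point $P_i$ is an edge of the dual graph of $B_i$ for large $i$, and further blow-ups only subdivide this edge. We say that $\delta$ \emph{lies on a cycle} if this edge does.

\begin{thm}\label{surface}
If $r(\delta)=1$, then $\delta$ is full if and only if some $B_i^\circ$ is indefinite. If $r(\delta)=2$, then $\delta$ is full if and only if some $B_i^\circ$ is indefinite and $\delta$ lies on a cycle.
\end{thm}

\begin{proof}
We begin with the sign of $\delta$.

\begin{claim}\label{sign}
$S_\delta$ contains a negative number if and only if some $B_i^\circ$ is indefinite.
\end{claim}

\begin{proof}
Let $D$ be supported on $B_i^\circ$ with $D^2>0$. Replacing its coefficients by their absolute values does not decrease $D^2$, so we may take $D$ effective. By Riemann--Roch there is a non-constant $f$ with poles only on $B_i^\circ$. Then $f\in\tilde R$ is regular at $P_i$. For large $N$ the element $c(f-f(P_i))^N\in R$ has negative degree.

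Conversely, let $0\ne f\in R$ with $\delta(f)<0$. Choose $g\in R$ algebraically independent of $f$. For large $N$ the functions $f$ and $f^Ng$ lie in $R_\delta$, so they are regular at $P_i$ for large $i$. The sum of their polar divisors is supported on $B_i^\circ$, and it is big because the two functions are algebraically independent. The positive part of its Zariski decomposition is supported on $B_i^\circ$ and has positive self-intersection.
\end{proof}

Together with Corollary \ref{rank-one}, the claim settles the case $r(\delta)=1$. It also shows that indefiniteness is necessary when $r(\delta)=2$. So assume that $r(\delta)=2$ and that $B_i^\circ$ is indefinite for large $i$.

Let $E,F$ be the components of $B_i$ through $P_i$, with local equations $u,w$. By Lemma \ref{quadratic}, for large $i$ both were created by subdividing an edge. Each of them then has exactly two neighbours in the dual graph, and $E\cdot F=1$. If $\delta$ lies on a cycle, $B_i^\circ$ is connected and meets both $E$ and $F$. Otherwise $B_i^\circ$ has two connected components $G_E$ and $G_F$. Here $G_E$ meets $E$ but not $F$, and $G_F$ meets $F$ but not $E$.

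\paragraph{Case 1: $\delta$ does not lie on a cycle.}
Suppose $\delta$ is full. Choose four elements of $R$ with degrees $\pm\gamma_1,\pm\gamma_2$, where $\gamma_1,\gamma_2$ are linearly independent over $\qq$. Take $i$ so large that each of them is a unit at $P_i$ times a monomial $u^aw^b$.

One of $G_E,G_F$ is indefinite, say $G_E$. By the Hodge index theorem the intersection matrix of $G_F$ is negative definite. So there is a $\qq$-divisor $W=F+W'$, with $W'$ supported on $G_F$, that is orthogonal to all components of $G_F$. The divisor $W'$ is effective, since its intersection with each component of $G_F$ is non-positive. Moreover $W$ is disjoint from $G_E$, and $W\cdot E=1$.

Let $f$ be one of the four elements. The part of $\Div(f)$ outside $B_i$ is effective, so
\[
0=W\cdot\Div(f)\ \ge\ a+b\,(W\cdot F).
\]
Since $\delta(f)=a\delta(u)+b\delta(w)$, the four exponent vectors $(a,b)$ form two opposite pairs that span $\qq^2$. A non-zero linear form cannot be non-positive on all four. Hence $\delta$ is not full.

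\paragraph{Case 2: $\delta$ lies on a cycle.}
The curve $B_i^\circ$ is connected and indefinite. By the Perron--Frobenius theorem, its intersection matrix has a positive eigenvector with positive eigenvalue. So there is an effective divisor $Z$ with support $B_i^\circ$ that has positive intersection with each component of $B_i^\circ$. This divisor is nef, $Z^2>0$, and it meets $E$ and $F$ positively.

Call an irreducible curve \emph{null} if it is orthogonal to $Z$, that is, disjoint from $B_i^\circ$. No null curve is contained in $B_i$. By the Hodge index theorem there are finitely many null curves, and their intersection matrix is negative definite. The null curves at a later stage are strict transforms of null curves at stage $i$. By Lemma \ref{quadratic} we may therefore increase $i$ so that no null curve passes through $P_i$.

Choose an effective divisor $N$ supported on the null curves with $N\cdot C<0$ for every null curve $C$. If there are none, take $N=0$. We check that $L:=mZ-N$ is ample for large $m$. Since $Z$ is big, $m_0Z-N$ is linearly equivalent to an effective divisor $G$ for some $m_0$. For $m>m_0$, the divisor $L$ is positive on null curves and on all other curves not contained in $G$. For large $m$ it is also positive on the finitely many remaining curves, and $L^2>0$. So the Nakai--Moishezon criterion applies.

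Let $a,b\in\zz$. For large $\ell$ the sheaf $\sheaf(\ell L+aE+bF)$ has a global section $f$ generating it at $P_i$. The function $f$ has poles only on $B_i$, so $f\in\tilde R$. As $Z$ and $N$ miss $P_i$, it is a unit times $u^{-a}w^{-b}$ there. Thus $\delta(\tilde R\setminus\{0\})$ contains the rank two group $\zz\delta(u)+\zz\delta(w)$. By Theorem \ref{partial} applied to $\tilde R$, we get $\delta(\tilde R\setminus\{0\})=\Gamma_\delta$. Then $S_\delta\supseteq\delta(c)+\Gamma_\delta=\Gamma_\delta$, and $\delta$ is full.
\end{proof}

\section{The Affine Plane}\label{sec-plane}

We now take $R=\kk[x,y]$ and $Y_0=\pp^2$, with $B_0$ the line at infinity. For $\delta$ as in Section \ref{sec-surfaces}, put
\[
d:=\max\{\delta(x),\delta(y)\},\qquad \mu_i:=\min\{-\delta(h):h\in\mmm_{P_i}\},
\]
where $\mmm_{P_i}$ is the maximal ideal of $\sheaf_{Y_i,P_i}$.

\begin{thm}\label{plane}
In any characteristic, the full semidegrees on $\kk[x,y]$ are, up to scaling:
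\begin{enumerate}
\item the orders of pole at the places at infinity of irreducible curves having at least two such places;
\item the semidegrees at infinity with $\ppp_\delta=0$, $\kappa_\delta=\kk$, $r(\delta)=1$ and $\sum_{i\ge0}\mu_i^2>d^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $\ppp_\delta\ne0$ is Example \ref{curves}. Let $\ppp_\delta=0$. By Proposition \ref{residue} we may assume $\kappa_\delta=\kk$. All the dual graphs are trees, so Theorem \ref{surface} excludes $r(\delta)=2$. Let $r(\delta)=1$.

Define real divisor classes $Z_i$ on $Y_i$ as follows. Let $Z_0$ be $d$ times the class of a line. Let $Z_{i+1}$ be the pull-back of $Z_i$ minus $\mu_i$ times the new exceptional curve. Then $Z_i^2=d^2-\sum_{j<i}\mu_j^2$.

For each component $D$ of $B_i$, with local equation $h_D$ at $P_i$, we have $Z_i\cdot D=-\delta(h_D)$. This holds for $i=0$. Under a blow-up, both sides equal $\mu_i$ on the exceptional curve. Both drop by $\mu_i$ on the strict transform of a component through $P_i$, and both remain zero on the other components. In particular $Z_i$ is orthogonal to the components of $B_i^\circ$.

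If $\sum\mu_i^2\le d^2$, then $Z_i^2>0$ for all $i$. By the Hodge index theorem no $B_i^\circ$ is indefinite.

If $\sum\mu_i^2>d^2$, Lemma \ref{quadratic} gives an $i$ such that $Z_i^2<0$ and $P_i$ lies on just one component of $B_i$. The components of $B_i$ form a basis of the Picard group of $Y_i$. So those of $B_i^\circ$ span the hyperplane $Z_i^\perp$, which contains a class of positive square. Theorem \ref{surface} completes the proof.
\end{proof}

For the rest of the section $\kk$ has characteristic zero. A series $\phi$ as in \eqref{series} is an element of the field of Hahn series in $x^{-1}$, and it defines a semidegree $\delta_\phi(f):=\deg_xf(x,\phi)$. Let $\Lambda:=\kk((x^{-1}))$, and let $\bar\Lambda$ be its algebraic closure, the field of Puiseux series. The Galois group $\Hom(\qq/\zz,\kk^*)$ acts on series by $a_j\mapsto\chi(q_j)a_j$. We write $\phi_{\le j}$ for the sum of the first $j$ terms of $\phi$. It has exactly $m_j$ conjugates.

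\begin{thm}\label{plane-series}
Let $\mathcal S$ be the set of series \eqref{series} with $\sigma(\phi)>1$ that are not branches of an irreducible curve with only one place at infinity. The map $\phi\mapsto R_{\delta_\phi}$ induces a bijection from $\mathcal S/\Hom(\qq/\zz,\kk^*)$ onto the set of extending maximal subalgebras $R_\delta$ with $\delta(x)\ge\delta(y)$. The others are obtained from the series in $\mathcal S$ with $q_1<1$ by exchanging $x$ and $y$.
\end{thm}

\begin{proof}
By Theorem \ref{plane}, every full semidegree has residue field $\kk$ and rational rank one. The first claim is a standard description of such semidegrees; compare \cite[Chapter 4]{fj-tree} and \cite{ms}.

\begin{claim}
The semidegrees with $\kappa_\delta=\kk$, $r(\delta)=1$ and $\delta(x)=1\ge\delta(y)$ are the $\delta_\phi$. Two series give the same semidegree if and only if they are conjugate.
\end{claim}

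\begin{proof}
Each $\delta_\phi$ has these properties. Conversely, such a $\delta$ extends uniquely to $\Lambda[y]$ by continuity. It then extends to $\bar\Lambda[y]$, uniquely up to the Galois action. The extension has residue field $\kk$ and value group $\qq$. So as long as $q_{j+1}:=\delta(y-\phi_{\le j})$ is finite, there is a unique $a_{j+1}\in\kk^*$ with $\delta(y-\phi_{\le j}-a_{j+1}x^{q_{j+1}})<q_{j+1}$. This defines a series $\phi$, which is determined by the extension.

It suffices to show that $\delta(y-\rho)=\deg_x(\phi-\rho)$ for all $\rho\in\bar\Lambda$. This is clear if $\phi$ is finite, or if $\deg_x(\phi-\rho)>q_j$ for some $j$. Otherwise $\rho$ contains all of the infinitely many terms of $\phi$. As $\rho$ is a Puiseux series, this forces $q_j\to-\infty$ and $\rho=\phi$. Both sides are then $-\infty$.
\end{proof}

If $\phi$ is algebraic over $\kk(x)$, then $\phi\in\bar\Lambda$, so $\sigma(\phi)=\infty$. In this case Example \ref{curves} decides whether $\delta_\phi$ is full. By Corollary \ref{rank-one}, the theorem now follows from the next claim.

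\begin{claim}
Let $\phi$ be transcendental over $\kk(x)$. Then $\delta_\phi$ takes a negative value on a non-zero polynomial if and only if $\sigma(\phi)>1$.
\end{claim}

\begin{proof}
Suppose $\sigma(\phi)\le1$. Then $\phi\notin\bar\Lambda$, so for each $\rho\in\bar\Lambda$ we have $\deg_x(\phi-\rho)\ge q_j$ for some $j$. Telescoping gives
\begin{equation}\label{telescope}
\deg_x(\phi-\rho)\ \ge\ 1-\sum_{j\,:\,\deg_x(\phi-\rho)<q_j}(q_j-q_{j+1}).
\end{equation}
Write a non-zero polynomial as $f=c(x)\prod_{l=1}^n(y-\rho_l)$ with $c\in\kk[x]$. A root $\rho_l$ with $\deg_x(\phi-\rho_l)<q_j$ begins with $\phi_{\le j}$. The roots are permuted by the Galois group, so at most $n/m_j$ of them have this property. Summing \eqref{telescope} over the roots gives $\delta_\phi(f)\ge\deg c+n(1-\sigma(\phi))\ge0$.

Suppose $\sigma(\phi)>1$, and choose $J$ with $\sigma_J:=\sum_{j\le J}(q_j-q_{j+1})/m_j>1$. Let $Q\in\kk[x^{\pm1}][y]$ be the minimal polynomial of $\phi_{\le J}$ over $\Lambda$. It has degree $m:=m_J$. For $j\le J$, exactly $m/m_j$ of its roots begin with $\phi_{\le j}$, and \eqref{telescope} is an equality for each root. Hence
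\[
\delta_\phi(Q)=-\varepsilon,\qquad\text{where }\varepsilon:=m(\sigma_J-1)>0 .
\]

Fix $M\ge1$. The elements $y^aQ^b$ with $0\le a<m$ and $0\le b<M$ form a basis of the polynomials of $y$-degree less than $mM$ over $\kk[x^{\pm1}]$. They are related to the powers of $y$ by a unitriangular matrix. Consider the polynomials
\[
f=\sum_{a,b}c_{ab}(x)\,y^aQ^b\in\kk[x,y]\qquad\text{with}\qquad\deg_xc_{ab}\le\lfloor\varepsilon b\rfloor-m .
\]
They are the global sections of a vector bundle on $\pp^1$ of degree $m\sum_{b<M}(\lfloor\varepsilon b\rfloor-m)$. This degree is positive for large $M$, so Riemann--Roch gives a non-zero $f$. Since $\delta_\phi(y)\le1$, each term of $f$ has degree at most $a-m<0$.
\end{proof}

This proves Theorem \ref{plane-series}.
\end{proof}

\begin{example}
For an integer $a\ge1$ let $\phi_a:=x^{2/5}+\sum_{j\ge1}x^{-a+2^{-j}}$. Then $\sigma(\phi_a)=(46+15a)/75$. So $\phi_1$ does not give a maximal subalgebra, while $\phi_2$ does. For $\phi_2$ the degrees of $x$, $y$ and $y^5-x^2$ are $1$, $2/5$ and $1/10$, all positive. By Corollary \ref{noetherian}, this maximal subalgebra is not Noetherian.
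\end{example}

\section{Ranks and Residue Fields}\label{sec-ranks}

We finish by determining which invariants occur in higher dimensions. Existence statements reduce to polynomial rings through Noether normalization and the following lemma.

\begin{lemma}\label{ascent}
Let $R$ be finite over a subalgebra $R_0$. Every full semidegree $\delta_0$ on $R_0$ extends to a full semidegree $\delta$ on $R$ with $r(\delta)=r(\delta_0)$ and $\kappa_\delta\supseteq\kappa_{\delta_0}$. If $\ppp_{\delta_0}=0$, then $\ppp_\delta=0$.
\end{lemma}

\begin{proof}
Choose a prime of $R$ over $\ppp_{\delta_0}$, and extend the valuation to its residue field. Only fullness needs proof. Let $f\notin\ppp_\delta$ satisfy a monic equation $\sum a_if^i=0$ over $R_0$. The initial forms of the terms of largest degree add up to zero in $\gr R$. Let $i_0$ be the smallest index among these terms. Cancelling $\ini(f)^{i_0}$ shows that $\ini(f)$ divides the unit $\ini(a_{i_0})$.
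\end{proof}

\begin{thm}\label{ranks}
Let $n:=\dim X\ge2$. For each $r$ with $1\le r\le n-1$ there is a full semidegree with $\ppp_\delta=0$ and $r(\delta)=r$. If $X$ admits a non-trivial action of the additive group, for instance if $X$ is an affine space, then no full semidegree has rational rank $n$.
\end{thm}

\begin{proof}
For the first assertion we may take $R=\kk[x_1,\ldots,x_n]$. Choose positive reals $w_1,\ldots,w_r$ that are linearly independent over $\qq$. Give $\kk((z_1))(z_2,\ldots,z_r)$ the monomial degree in which $z_i$ has degree $-w_i$. Choose units $\xi_{r+1},\ldots,\xi_n$ of $\kk[[z_1]]$ that are algebraically independent over $\kk(z_1)$. Embed $R$ by
\[
x_i\mapsto z_i\ \ (i\le r),\qquad x_{r+1}\mapsto\frac{\xi_{r+1}}{z_1\cdots z_r},\qquad x_j\mapsto\xi_j\ \ (j>r+1).
\]
The resulting semidegree has residue field $\kk$. Its semigroup contains $-w_1,\ldots,-w_r$ and $\sum w_i$, so it is the group $\sum\zz w_i$. By Theorem \ref{partial} the semidegree is full.

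For the second assertion we pass the action to a graded ring, a device used for example in \cite{dhm}. Let the action be given by $\theta:R\to R[\tau]$, where $\theta(f)=f+\theta_1(f)\tau+\theta_2(f)\tau^2+\cdots$. Suppose $\delta$ is full with $r(\delta)=n$. Choose $u_1,\ldots,u_n\in R$ whose degrees are linearly independent over $\qq$. They are algebraically independent modulo $\ppp_\delta$. So $\ppp_\delta=0$, and $\kk(X)$ is finite over $\kk(u_1,\ldots,u_n)$. Some $u_i$ is not invariant: otherwise every $\theta(f)$ would be algebraic over $\kk(X)$, hence free of $\tau$.

For $t\in\rr$, extend $\delta$ to a semidegree $\tilde\delta_t$ on $R[\tau]$ by $\tilde\delta_t(\sum f_j\tau^j):=\max_j(\delta(f_j)+jt)$. Its graded ring is $(\gr R)[\tau]$. Put $\delta_t:=\tilde\delta_t\circ\theta$. For fixed $f\ne0$, the function $t\mapsto\delta_t(f)$ is continuous and non-decreasing, and it equals $\delta(f)$ for $t\ll0$. Let $t_0$ be the largest $t$ such that $\delta_t(u_i)=\delta(u_i)$ for all $i$. It is finite because some $u_i$ is not invariant.

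Distinct monomials in the $u_i$ have distinct degrees. So for $t\le t_0$ the semidegrees $\delta_t$ and $\delta$ agree on $\kk(u_1,\ldots,u_n)$. A valuation has only finitely many extensions to a finite field extension. Thus $\delta_t(f)$ takes finitely many values for $t\le t_0$, and continuity gives $\delta_{t_0}=\delta$.

By the maximality of $t_0$, there is an $i$ such that the $\tilde\delta_{t_0}$-initial form of $\theta(u_i)$ has positive degree in $\tau$. Let $u'$ be a reciprocal of $u_i$. Then
\[
\tilde\delta_{t_0}\bigl(\theta(u_i)\theta(u')-1\bigr)=\delta_{t_0}(u_iu'-1)=\delta(u_iu'-1)<0 .
\]
So that initial form is a unit of $(\gr R)[\tau]$. This is impossible, since $\gr R$ is a domain.
\end{proof}

Rank $n$ does occur on the torus $(\kk^*)^n$: by Theorem \ref{partial}, every weighted degree with $\qq$-linearly independent weights is full there.

\begin{thm}\label{countable}
There is a full semidegree on $R$ with $\kappa_\delta\ne\kk$ if and only if $\kk$ is countable and $\dim X\ge3$.
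\end{thm}

\begin{proof}
The conditions are necessary by Proposition \ref{residue}. For sufficiency, Lemma \ref{ascent} allows us to take $R=\kk[x_1,\ldots,x_n]$ with $n\ge3$. Enumerate $\kk=\{c_1,c_2,\ldots\}$, and map $R$ to $\kk(s)((t))$ by
\[
x_1\mapsto t^{-1},\qquad x_2\mapsto s,\qquad x_3\mapsto t+\sum_{i\ge1}\frac{t^{i+1}}{s-c_i},\qquad x_j\mapsto0\ \ (j>3).
\]
Let $\delta$ be the pull-back of $-\ord_t$, and let $C$ be the $t$-adic closure of the image of $R$. Any element of $C$ of the form $1+O(t)$ is a unit of $C$, by the geometric series. This applies to the image of $x_1x_3$, so $t\in C$.

Put $h_j:=\sum_{i\ge j}t^{i-j}/(s-c_i)$. Then $h_1\in C$. If $h_j\in C$, then $(s-c_j)h_j=1+O(t)$ is a unit of $C$. Hence $1/(s-c_j)\in C$, and so $h_{j+1}\in C$. By induction $C$ contains every $1/(s-c_j)$. It therefore contains $\kk(s)[t^{\pm1}]$ and equals $\kk(s)((t))$.

The image of $R$ is thus dense in a field, so every element outside $\ppp_\delta$ has a reciprocal. Hence $\delta$ is full, and $\kappa_\delta=\kk(s)$.
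\end{proof}

\end{document}
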